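\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}

\title{Rigid Hirzebruch genera of Grassmann manifolds\\ and homogeneous $SU$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all complex valued Hirzebruch genera that are rigid on the Grassmann manifold $G_{n,k}$, for every $n\geq 3$ and every $k$. They are the two-parameter Todd genera and the elliptic genera of level dividing $n$, with their degenerations, apart from two exceptions. For $n=2k$ with $k$ odd every odd series occurs as well, and on $G_{4,2}$ there are sporadic rigid genera which are not Krichever genera. The case $k=1$ solves the Hirzebruch functional equation for all $n$ and proves a conjecture of Bunkova; the solutions were known for $n\leq 6$. We also prove the converse of the rigidity theorem for homogeneous $SU$-manifolds: a genus is rigid on all of them if and only if it is a Krichever genus, and it is enough to test four manifolds.
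\end{abstract}

\tableofcontents

\section{Introduction}
A Hirzebruch genus is rigid on a stable complex manifold with a torus action if its equivariant extension is constant. On a homogeneous space of positive Euler characteristic, localization turns rigidity into a functional equation for the series of the genus~\cite{BPR}. Buchstaber and Terzi\'c~\cite{BT} verified this equation in three situations: for the Krichever genus on homogeneous $SU$-manifolds, for the elliptic genus of level $N$ when $N$ divides the first Chern class, and for odd series on a large class of spaces. The first two are instances of the theorems of Krichever~\cite{KR} and Hirzebruch~\cite{HLN}. All three give sufficient conditions for rigidity. In this paper we solve the equation for two classes of spaces and obtain conditions that are also necessary.

The first class consists of the Grassmann manifolds. For $G_{n,1}=\C P^{n-1}$ the rigidity equation is known as the Hirzebruch functional equation, see~\cite{HBJ}. A genus that is rigid on all stable complex manifolds is a two-parameter Todd genus~\cite{MU}, but a single projective space gives much less information. The equation was solved for $n=3$ by Buchstaber and E.~Netay~\cite{BEN}, for $n=4$ by Buchstaber and I.~Netay~\cite{BIN}, and for $n=5,6$ by Bunkova~\cite{BU}. For arbitrary $n$, I.~Netay~\cite{NE} found the solutions among the Krichever genera, and Bunkova~\cite[Section 5]{BU} conjectured that there are no others. Theorem~\ref{A} lists the genera rigid on $G_{n,k}$ for all $n\geq3$ and all $k$. For $k=1$ it proves this conjecture. For $G_{4,2}$ it shows that the analogous statement is false, because of a sporadic solution related to the eighth roots of unity.

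The second class consists of the homogeneous $SU$-manifolds. Buchstaber and Panov~\cite{BP} described the genera rigid on $S^6$. Chernykh~\cite{CH} proved that a genus rigid on all $SU$-manifolds is a Krichever genus, testing it on $S^6$ and on a quasitoric manifold. Theorem~\ref{B} reaches the same conclusion from rigidity on homogeneous manifolds alone. So the theorem of~\cite{BT} on the Krichever genus becomes an equivalence.

The computations in~\cite{BU} expand the equation in a power series for each $n$ separately. We show instead that a formal solution has an addition theorem, and hence is a rational function on a commutative algebraic group. This passage from addition theorems to groups goes back to Weierstrass and Painlev\'e~\cite{PA}, and we use it in the form due to Weil~\cite{WE}. The solution is then determined from its poles.

The paper is organized as follows.

In Section 2 we recall the rigidity equation and state the two theorems.

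In Section 3 we derive the addition theorem and construct the algebraic group.

Section 4 shows that every pole of a solution is a quasi-period, and that the group has dimension one.

In Section 5 we study the solutions at infinity and finish the classification for Grassmann manifolds.

Section 6 treats the homogeneous $SU$-manifolds.

\section{Rigidity of a Hirzebruch genus on homogeneous spaces}
\subsection{The rigidity equation.}
All genera take values in $\C$. A genus is given by a formal series $f(x)=x+\ldots\in\C[[x]]$, and we put $q=1/f$. For any function $g$ we write $\check g(x)=g(-x)$.

Let $G/H$ be a homogeneous space of a compact connected Lie group, where $H$ is connected and has maximal rank. Let $\Psi$ be the set of roots of an invariant almost complex structure. By~\cite{BPR,BT} the genus is rigid on $G/H$, for the action of the maximal torus, if and only if
\begin{equation}\label{rig}
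S(x):=\sum_{w\in W_G/W_H}\ \prod_{\alpha\in\Psi}q(w\alpha(x))=c
\end{equation}
for a constant $c$. If $q$ is a solution, then so is every \emph{rescaling} $\lambda q(\lambda x)$, $\lambda\in\C^*$.

By a Krichever genus we mean any specialization of the four-parameter genus of~\cite{KR}, the degenerate ones included. Among them are the genera with $f=e^{\alpha x}\sn x$, where $(\sn')^2=1-2\delta\sn^2+\varepsilon\sn^4$ with arbitrary $\delta,\varepsilon\in\C$.

\subsection{Grassmann manifolds.}
For $G_{n,k}=U(n)/U(k)\times U(n-k)$ equation~\eqref{rig} reads
\begin{equation}\label{gr}
\sum_{I\subset\{1,\ldots,n\},\ |I|=k}\ \ \prod_{i\in I,\ j\notin I}q(x_i-x_j)=c .
\end{equation}
The substitution $x\mapsto -x$ interchanges $k$ and $n-k$, so we may take $2k\leq n$.

\begin{thm}\label{A}
Let $n\geq3$ and $1\leq k\leq n/2$. A genus is $T^n$-rigid on $G_{n,k}$ if and only if, up to rescaling, one of the following holds.
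\begin{itemize}
\item[(a)] $q=\alpha+\coth x$ or $q=\alpha+1/x$, where $\alpha\in\C$.
\item[(b)] $q$ is meromorphic on $\C$, its poles are simple and form a lattice $L$, and $q(x+\omega)=\chi(\omega)q(x)$ for $\omega\in L$, where $\chi$ is a character with $\chi^n=1$.
\item[(c)] $q=e^{(1-2j/n)x}/\sinh x$ for an integer $0<j<n$.
\item[(d)] $n=2k$, $k$ is odd, and $q$ is an odd series.
\item[(e)] $n=4$, $k=2$, and for some $\zeta$ with $\zeta^4=-1$
\[
q=\frac{(e^x-\zeta^2)(e^x+\zeta^3)}{(1-\zeta^2)(1+\zeta^3)\,e^{x/2}(e^x-1)} .
\]
\end{itemize}
\end{thm}

Case (a) is the two-parameter Todd genus. Case (b) is the elliptic genus of level $N$, where $N>1$ is the order of $\chi$, and (c) is its degeneration. These are Krichever genera. The function in (e) has two zeros for each pole, so it does not define a Krichever genus. Taking $k=1$ we obtain the conjecture of~\cite{BU}.

\begin{cor}
For every $n\geq3$ the formal solutions of the Hirzebruch functional equation $\sum_{i=1}^n\prod_{j\neq i}f(x_j-x_i)^{-1}=c$ are exactly the series $f=1/q$ with $q$ a rescaling of (a), (b) or (c).
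\end{cor}

\begin{rem}
By~\cite[Theorem 9.3.6]{BP}, Theorem~\ref{A} also lists the genera that are multiplicative for all bundles with fiber $G_{n,k}$ and structure group $U(n)$.
\end{rem}

\begin{ex}
The list does not carry over to all homogeneous spaces, and we do not claim a classification for each of them. On $U(3)/T^3$ with the standard complex structure, the genus (a) with $q=\alpha+\coth x$ is rigid and has the value $2\alpha(3\alpha^2+1)$. Multiplying $q$ by an even series $g$ with $g(0)=1$ multiplies all terms of~\eqref{rig} by the same factor. Hence $q=g(x)(\coth x+i/\sqrt3)$ is rigid on $U(3)/T^3$ for every such $g$.
\end{ex}

\subsection{Homogeneous $SU$-manifolds.}
As in~\cite{BT}, the space $G/H$ is a homogeneous $SU$-manifold if $\sum_{\alpha\in\Psi}\alpha=0$. We use four of them:
\[
S^6=G_2/SU(3),\quad M_1=U(6)/U(2)^3,\quad M_2=SO(11)/U(4)\times SO(3),\quad M_3=E_6/Spin(8)\cdot T^2 .
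\]
The first three appear in~\cite[Section 3]{BT}. The complementary roots of $M_3$ form six irreducible summands of dimension $8$, whose restrictions to $T^2$ form a root system $A_2$. Three summands whose restrictions add up to zero give an $SU$-structure.

\begin{thm}\label{B}
For a genus the following conditions are equivalent.
\begin{enumerate}
\item It is a Krichever genus.
\item It is rigid on every homogeneous $SU$-manifold of positive Euler characteristic.
\item It is rigid on $S^6$, $M_1$, $M_2$ and $M_3$.
\end{enumerate}
\end{thm}

\section{The addition theorem}
\subsection{Series with an addition theorem.}
Let $F=\C((x))$. For a subfield $K\subset F$ and a linear form $\ell$ we put $K_\ell=\{g(\ell):g\in K\}$. Composita are taken in the fraction field of the power series ring in all variables. Define
\[
\KK=\{g\in F:\ g(x-y)\in F_xF_y\}.
\]
This is a subfield of $F$, stable under differentiation and under $g\mapsto\check g$. The next lemma is a form of the standard fact that a differential field is linearly disjoint from constants~\cite{KO}.

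\begin{lem}\label{indep}
Let $g_0=1,g_1,\ldots,g_m\in F$ be linearly independent over $\KK$. Then the products $\prod_{i<j}g_{\nu_{ij}}(x_i-x_j)$, $0\leq\nu_{ij}\leq m$, are linearly independent over the field generated by all $g(x_i-x_j)$ with $g\in\KK$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the field generated by the power series in $x_1,\ldots,x_n$ which omit $x_1$ or omit $x_2$. It contains $\KK_{x_1-x_2}$ and all $F_{x_i-x_j}$ with $\{i,j\}\neq\{1,2\}$. It suffices to prove that the $g_\nu(x_1-x_2)$ are independent over $\mathcal E$, for then we can remove the pairs $\{i,j\}$ one at a time.

Given a non-trivial relation over $\mathcal E$, clear the denominators and take the coefficient of a suitable monomial in $x_3,\ldots,x_n$. This gives a non-trivial relation $\sum c_\nu g_\nu(x_1-x_2)=0$ with $c_\nu\in F_{x_1}F_{x_2}$. Choose a shortest one, with one coefficient equal to $1$. The derivation $\partial_1+\partial_2$ preserves $F_{x_1}F_{x_2}$ and kills each $g_\nu(x_1-x_2)$. By minimality it kills each $c_\nu$. So $c_\nu$ is a Laurent series in $x_1-x_2$, and $c_\nu\in\KK_{x_1-x_2}$. This contradicts the assumption.
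\end{proof}

\begin{prop}\label{add}
If $q$ satisfies~\eqref{gr}, then $q\in\KK$ or (d) holds.
\end{prop}
\begin{proof}
Let $q\notin\KK$. If $1,q,\check q$ were independent over $\KK$, the terms of~\eqref{gr} and the constant $1$ would be distinct products as in Lemma~\ref{indep}, which is impossible. Hence $\check q=\rho q+g$ with $\rho,g\in\KK$.

Expand~\eqref{gr} in products of the $q(x_i-x_j)$, $i<j$. These products correspond to graphs on $\{1,\ldots,n\}$. The term $I$ involves only subgraphs of the complete bipartite graph between $I$ and its complement. A connected spanning subgraph determines this partition.

Consider the graph with the edges $ij$, $i\leq k<j$. For $n>2k$ its coefficient is $1$, a contradiction. So $n=2k$ and $1+\prod_{i\leq k<j}\rho(x_i-x_j)=0$. Putting $x_i=x$ and $x_j=0$ we get $\rho^{k^2}=-1$, so $\rho$ is constant. From $q=\rho\check q+\check g=\rho^2q+\rho g+\check g$ we get $\rho^2=1$. Thus $\rho=-1$ and $k$ is odd.

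Now delete the edge $1n$. The graph stays connected because $k\geq2$, and its coefficient is $\pm g(x_1-x_n)$. Hence $g=0$ and $q$ is odd.
\end{proof}

\subsection{The algebraic group.}
We use Weil's theorem~\cite{WE}. Suppose that an irreducible variety $V$ carries an associative rational composition law for which $(v,w)\mapsto(v,vw)$ and $(v,w)\mapsto(vw,w)$ are birational. Then $V$ with this law is birational to a connected algebraic group.

\begin{prop}\label{group}
Let $q\in\KK$. There are a connected commutative complex algebraic group $A$, a Zariski dense one-parameter subgroup $\gamma:\C\to A$ and a rational function $Q$ on $A$ such that $q=Q\circ\gamma$. Moreover, no non-trivial translation of $A$ preserves $Q$.
\end{prop}
\begin{proof}
Let $K\subset\KK$ be the field generated over $\C$ by $q$, $\check q$ and their derivatives. For $g\in K$ write
\[
g(x+y)\sum_i a_i(x)b_i(y)=\sum_i a_i(x)c_i(y),\qquad a_i,b_i,c_i\in F,
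\]
where the sum on the left is non-zero. By Taylor's formula $g(x+y)\in K_x[[y]]$. Elements of $F_x$ that are independent over $K_x$ remain independent over $K_x((y))$. Expand the $a_i$ in a basis of $F$ over $K$, and take a component in which the sum on the left is non-zero. This gives a relation of the same form with $a_i\in K$. The same argument in the other variable then gives $g(x+y)\in K_xK_y$.

In particular $q(x+y)$ and $\check q(x+y)$ lie in $K'_xF_y$ for a finitely generated subfield $K'\subset K$. Their Taylor coefficients in $y$ lie in $K'$, so $K=K'$.

Write $K=\C(V)$, so that $K_xK_y=\C(V\times V)$. The embedding $g\mapsto g(x+y)$ is a commutative and associative rational law on $V$. Since $g(x)=g((x+y)-y)\in K_{x+y}K_y$, Weil's theorem applies, and $K=\C(A)$. The derivation $d/dx$ is an invariant vector field $D$ on $A$, because $\partial_xg(x+y)=g'(x+y)$.

The inclusion $K\subset F$ is an $F$-point $\gamma(x)$ of $A$ with $\gamma(x+y)=\gamma(x)+\gamma(y)$. Taylor's formula says that $\gamma(x+y)=\gamma(x)+\exp(yD)$. So $\gamma(y)=\exp(yD)$, and this subgroup is dense because $\C(A)\to F$ is injective. Finally, a translation that preserves $Q$ also preserves $\check Q$ and all derivatives of both. It acts trivially on $K$, so it is trivial.
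\end{proof}

From now on we write $q$ for $Q$. By density, every identity such as~\eqref{gr} holds on $A^n$. For $a\in A$ and $\e\in\C$ we abbreviate $a+\gamma(\e)$ to $a+\e$.

If $0\neq g\in\C(A)$, then $g(a+\e)$ is a non-zero meromorphic function of $\e$, again by density. Let $\ord_ag$ be its order at $\e=0$, and let $g(a)$ be its value there if $\ord_ag\geq0$. We call $a$ a \emph{zero} or a \emph{pole} of $g$ according to the sign of $\ord_a g$. A general point of the polar divisor of $g$ is a pole in this sense. Hence a function without poles is regular on $A$. To \emph{let $y$ tend to $a$} in an identity means to put $y=a+\e$, keep the other variables generic, and take the leading coefficient in $\e$.

\section{The poles of a solution}
In this section $q$ satisfies~\eqref{gr} and is not of the form (d). By Propositions~\ref{add} and~\ref{group} it is a rational function on $A$.

\begin{prop}\label{poles}
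If $a\in A$ is a pole of $q$, then $q(t+a)=\chi q(t)$ for a constant $\chi$ with $\chi^n=1$.
\end{prop}

The proof occupies Subsections~\ref{res} and~\ref{mid}.

\subsection{The residue equations.}\label{res}
Let $\mu\geq1$ be the larger of the pole orders of $q$ at $a$ and $-a$. Write
\[
q(a+\e)=r\e^{-\mu}+\ldots,\qquad q(-a-\e)=-s\e^{-\mu}+\ldots,\qquad (r,s)\neq(0,0),
\]
and put
\[
u(t)=\frac{q(t-a)}{q(t)},\quad v(t)=\frac{q(a-t)}{q(-t)},\quad X_+(t)=v(t)v(-t),\quad X_-(t)=u(t)u(-t).
\]
Since $u(t)v(a-t)=1$, the function $u$ is constant if and only if $v$ is.

Fix $1\leq l\leq k$. In~\eqref{gr} put $x_{2i-1}=t_i+a+\e$ and $x_{2i}=t_i$ for $i\leq l$, and take the coefficient of $\e^{-l\mu}$. Only those $I$ contribute which contain exactly one index of each pair. Let $E=\{i\leq l:2i-1\in I\}$.

Two pairs $i,j$ contribute the factor $q(t_i-t_j)q(t_j-t_i)$, multiplied by $X_+(t_i-t_j)$ if both lie in $E$ and by $X_-(t_i-t_j)$ if neither does. So, up to a common factor, the pairs contribute
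\[
w_E=r^{|E|}(-s)^{l-|E|}\prod_{\substack{i<j\\ i,j\in E}}X_+(t_i-t_j)\prod_{\substack{i<j\\ i,j\notin E}}X_-(t_i-t_j).
\]
A remaining variable $y$ contributes, together with the pairs, the factor $\prod_iq(y-t_i)\prod_{i\notin E}u(y-t_i)$ if its index is in $I$. Otherwise it contributes $\prod_iq(t_i-y)\prod_{i\in E}v(y-t_i)$. For $l=k$ we obtain
\begin{equation}\label{full}
\sum_{E\subset\{1,\ldots,k\}}w_E\prod_{i\in E}\ \prod_{j>2k}v(x_j-t_i)=0 .
\end{equation}
If $rs=0$, exactly one term of~\eqref{full} is non-zero. Hence $rs\neq0$.

Now let all $t_i$ tend to $0$, by putting $t_i=\tau_i\e$ with distinct $\tau_i\in\C$. Denote by $P_l(U,V)$ the leading coefficient of $\sum_Ew_EU^{l-|E|}V^{|E|}$. If $\mu=1$, then $u(0)=s$, $v(0)=r$, and
\begin{equation}\label{P}
P_l(U,V)=\sum_{j=0}^l(-1)^{l-j}\binom lj r^{j^2}s^{(l-j)^2}U^{l-j}V^j .
\end{equation}
If $\mu\geq2$, then $u$ and $v$ have poles of order $\mu-1$ at $0$, and only $|E|=0$ and $|E|=l$ contribute to $P_l$. In both cases the coefficients of $U^l$ and $V^l$ are non-zero. From~\eqref{full} we get
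\begin{equation}\label{fullP}
P_k\Big(1,\prod_{j>2k}v(x_j)\Big)=0 .
\end{equation}

For $n>2k$ it follows that $v$ is constant. For $n=2k$ this is Lemma~\ref{middle} below. So in all cases $q(t+a)=\chi q(t)$. Then $\mu=1$, $r=v=\chi$ and $s=\chi^{-1}$, and~\eqref{fullP} becomes $\chi^{-k^2}(\chi^n-1)^k=0$. This proves Proposition~\ref{poles}.

\subsection{The case $n=2k$.}\label{mid}
\begin{lem}\label{middle}
For $n=2k$ the functions $u$ and $v$ are constant.
\end{lem}
\begin{proof}
Suppose that they are not. Put $m=k-1\geq1$ and $R=q/\check q$. Then $R\check R=1$ and $R(0)=-1$. Take $l=m$ pairs, and call the two remaining variables $y_1,y_2$. We obtain
\begin{equation}\label{two}
R(y_1-y_2)\prod_{i=1}^m R(y_1-t_i)\cdot\Pi(y_1,y_2)=-\prod_{i=1}^m R(y_2-t_i)\cdot\Pi(y_2,y_1),
\end{equation}
where $\Pi(y_1,y_2)=\sum_Ew_E\prod_{i\notin E}u(y_1-t_i)\prod_{i\in E}v(y_2-t_i)$. When all $t_i$ tend to $0$ this gives, with $P=P_m$,
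\begin{equation}\label{twoP}
R(y_1-y_2)R(y_1)^mP(u(y_1),v(y_2))=-R(y_2)^mP(u(y_2),v(y_1)).
\end{equation}
Both sides are non-zero, since $u(y_1)$ and $v(y_2)$ are algebraically independent.

\smallskip\noindent\emph{Step 1: $R$ is not constant, and $\mu=1$.}
If $R$ is constant, then $q$ is odd. As (d) is excluded, $m$ is odd. We have $u=v$ and $r=s$, so $P(V,U)=-P(U,V)$. But~\eqref{twoP} says that $P(V,U)=P(U,V)$, a contradiction. If $\mu\geq2$, let $y_2$ tend to $0$ in~\eqref{twoP}. We find that $R(y_1)^k$ is constant, which was just excluded.

\smallskip\noindent\emph{Step 2: $R$ has a zero.}
Otherwise it has no poles either. A regular nowhere vanishing function on $A$ is a constant multiple of a character~\cite{RO}, so $R=-\psi$ for a character $\psi\neq1$. Then $v=\psi(a)u$, and~\eqref{twoP} becomes
\[
\psi(y_1-y_2)^k=h\Big(\frac{u(y_1)}{u(y_2)}\Big),\qquad h(z)=\frac{P(1,\psi(a)z)}{P(z,\psi(a))}.
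\]
The rational function $h$ is not constant, and it is finite and non-zero at $0$ and $\infty$. So it has a zero $z_0\in\C^*$. On its regular locus $u$ takes all but finitely many values. Hence $u(y_1)/u(y_2)=z_0$ at some regular point, and $\psi$ vanishes somewhere. This is absurd.

\smallskip\noindent\emph{Step 3: the orders of $u$ and $v$.}
Let $p$ be a zero of $R$, of order $d$. Then $-p$ is a pole of $R$ of order $d$. Putting $y_1=y-p+\e$ and $y_2=y$ in~\eqref{two}, we get
\begin{equation}\label{van}
\Pi(y-p,y)=0 .
\end{equation}
In particular $P(u(y-p),v(y))=0$. So for a constant $\kappa\neq0$
\begin{equation}\label{kappa}
u(y-p)=\kappa v(y).
\end{equation}
Thus $u(-p)=\kappa r$ and $v(p)=s/\kappa$ are finite and non-zero.

Next let $y_1$ tend to a point $z$ in~\eqref{twoP}. The extreme coefficients of $P$ are non-zero, so the order of $P(u(y_1),v(y_2))$ is $m\min(0,\ord_zu)$, and likewise on the right. Therefore
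\begin{equation}\label{trop}
\ord_zR+\min(0,\ord_zu)=\min(0,\ord_zv).
\end{equation}
Taking $z=\pm p$ and using~\eqref{kappa}, we find
\[
\ord_pu=\ord_{-p}v=\ord_{-2p}u=-d .
\]
Consequently both $X_+$ and $X_-$ have a pole of order $d$ at $p$.

\smallskip\noindent\emph{Step 4: $k\geq4$ is impossible.}
In~\eqref{two} let $t_2,\ldots,t_m$ tend to $0$, and then let $t_1$ tend to $p$. Only $|E|=0$ and $|E|=m$ contribute to the leading term of $\Pi$. Put
\[
U(y)=u(y-p)u(y)^{m-1},\qquad \tilde R(y)=R(y-p)R(y)^{m-1}.
\]
By~\eqref{kappa} and~\eqref{van}, this leading term is a non-zero multiple of $U(y_1)-U(y_2-p)$. So
\begin{equation}\label{lin}
R(y_1-y_2)\tilde R(y_1)\big(U(y_1)-U(y_2-p)\big)=-\tilde R(y_2)\big(U(y_2)-U(y_1-p)\big).
\end{equation}
The orders of $U$ at $0$, $p$, $-p$ are $0$, $-(m-1)d$, $-d$. The orders of $\tilde R$ at $0$, $p$ are $-d$, $(m-1)d$. Letting $y_2$ tend to $p$ and to $0$, we get
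\[
R(y-p)^2R(y)^{m-1}\big(U(y)-U(0)\big)=C,\qquad U(y-p)-U(0)=C'R(y)^mR(y-p),
\]
with non-zero constants $C,C'$. The first equality at $y=0$ gives $\ord_0(U-U(0))=2d$. The second at $y=p$ gives $\ord_0(U-U(0))=md$. So $m=2$, whereas $m\geq 3$.

\smallskip\noindent\emph{Step 5: $k=3$ is impossible.}
By~\eqref{kappa}, equation~\eqref{van} reads $r^2X_+-2rs\kappa+s^2\kappa^2X_-=0$. So $X_-=\alpha X_++\beta$ with $\alpha\beta\neq0$. Equation~\eqref{full} with $t_3=0$ reads
\[
r^3\prod X_+-r^2s\sum X_++rs^2\sum X_--s^3\prod X_-=0,
\]
where the sums and products run over the arguments $t_1$, $t_2$, $t_1-t_2$. This equation is linear in $X_+(t_1-t_2)$. The coefficient of $X_+(t_1-t_2)$ is a polynomial in $X_+(t_1)$ and $X_+(t_2)$, in which the monomial $X_+(t_1)$ has the coefficient $-s^3\alpha^2\beta\neq0$. As $X_+$ is not constant, we can solve for $X_+(t_1-t_2)$ as a rational function of $X_+(t_1)$ and $X_+(t_2)$. Since $X_+$ is even, it follows that $X_+(t_1-t_2)=X_+(t_1+t_2)$. So $X_+$ is constant, a contradiction.

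\smallskip\noindent\emph{Step 6: $k=2$ is impossible.}
Here $P(U,V)=rV-sU$ and $\kappa=r/s$. Equation~\eqref{lin} holds with $U=su$ and $\tilde R=R$. We have
\[
U(0)=s^2,\qquad U(-p)=r^2,\qquad U(a)=s/r,\qquad R(a)=-r/s,
\]
and~\eqref{fullP} says that $r^4+s^4=2rs$. Letting $y_2$ tend to $p$, $-p$ and $0$ in~\eqref{lin}, we get
\begin{align}
R(y-p)R(y)\big(U(y)-s^2\big)&=C_1,\label{e1}\\
U(y)-r^2&=C_2R(y+p)R(y+2p),\label{e2}\\
R(y)^2\big(U(y)-r^2\big)&=s^2-U(y-p),\label{e3}
\end{align}
with non-zero constants $C_1,C_2$.

The values $u(a-p)=\kappa/s$ and $v(a-p)=0$ are finite, so $\ord_{a-p}R=0$ by~\eqref{trop}. Now~\eqref{e1} at $y=a$ gives $U(a)\neq s^2$, that is, $rs\neq1$. Hence
\begin{equation}\label{ne}
(r^2-s^2)^2=2rs(1-rs)\neq0 .
\end{equation}
Then~\eqref{e1} at $y=-p$ shows that $-2p$ is a zero of $R$. So~\eqref{e1} also holds with $-2p$ in place of $p$, and $R(y+3p)/R(y)$ is constant.

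Substitute~\eqref{e1} and~\eqref{e2} into~\eqref{e3}. We find that
\[
R(y-2p)R(y-p)R(y)^2R(y+p)R(y+2p)
\]
is constant. Therefore $R(y-p)R(y)R(y+p)$ is constant, and by~\eqref{e2} so is $R(y)(U(y)-r^2)$. Comparing the values of the last function at $0$ and $a$, we get
\[
s=r^3-r^2s+s^3 .
\]
The same argument applies to the pole $-a$, for which $r$ and $s$ are interchanged. It gives $r=s^3-s^2r+r^3$. Subtracting, we obtain $(s-r)(1-rs)=0$, contrary to~\eqref{ne}.
\end{proof}

\subsection{The dimension of the group.}
\begin{cor}\label{dimone}
The group $A$ has dimension one. The poles of $q$ are simple and form a finite subgroup of $A$.
\end{cor}
\begin{proof}
Since $\ord_0q=-1$, Proposition~\ref{poles} shows that the poles are simple and are exactly the points $a$ for which $q(t+a)/q(t)$ is constant. They form a group, and $\chi$ is a homomorphism from this group to the $n$-th roots of unity. It is injective by Proposition~\ref{group}. So the non-empty polar divisor of $q$ is finite, and $\dim A=1$.
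\end{proof}

\section{Rigid genera of Grassmann manifolds}
In this section we prove Theorem~\ref{A}.

\subsection{The genera (a)--(d) are rigid.}\label{suff}
This is known~\cite{KR,HLN,BT}, and we recall the argument. In cases (a)--(c) the poles of $q$ are simple and form a discrete group $L\subset\C$. Also $q(x+\omega)=\chi(\omega)q(x)$ for $\omega\in L$, with $\chi^n=1$, and $q$ is bounded away from its poles. The sum $S$ is symmetric and has at most a simple pole along $x_i=x_j$, so it has no pole there. The shift $x_1\mapsto x_1+\omega$ multiplies every term by $\chi(\omega)^{n-k}=\chi(\omega)^{-k}$. So $S$ is a bounded entire function of $x_1$, and by symmetry it is constant. In case (d) the terms of complementary subsets cancel.

\subsection{Bounded solutions.}
Let $q$ be a solution which is not of the form (d). By Corollary~\ref{dimone} the group $A$ is an elliptic curve, $\C$ or $\C^*$, and $q$ is meromorphic on $\C$. For an elliptic curve, Proposition~\ref{poles} gives (b). For $A=\C$ we have $q=1/x+(\text{a polynomial})$. For $A=\C^*$ we rescale so that the poles form the group $2\pi i\Z$. Then
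\[
q=\frac{h(x)}{e^{x/2}-e^{-x/2}},\qquad h=\sum_\lambda c_\lambda e^{\lambda x},\qquad h(0)=1.
\]
The sum is finite, and all its exponents satisfy $-e^{2\pi i\lambda}=\chi(2\pi i)$. So they are rational and congruent modulo $\Z$.

Suppose that $q(T)$ is bounded as $T\to\pm\infty$. For $A=\C$ we get (a). For $A=\C^*$ all $|\lambda|\leq1/2$. Either $\lambda\in\{\pm1/2\}$, which gives (a), or there is a single exponent $\lambda=1/2-j/n$ with $0<j<n$, which gives (c).

\subsection{Unbounded solutions.}
Now let $q$ be unbounded. After replacing $q$ by its rescaling $-\check q$ if necessary, we may assume that $q(T)\to\infty$ and $q(-T)=O(q(T))$ as $T\to+\infty$. Fix generic $y_1,\ldots,y_n$ and put
\[
x_i=T+y_i\quad(i\leq k),\qquad x_j=y_j\quad(j>k).
\]
The term $I=\{1,\ldots,k\}$ of~\eqref{gr} has the exact order of $q(T)^{k(n-k)}$. A term with $|I\cap\{1,\ldots,k\}|=l$ has $(k-l)(n-2k+2l)$ factors independent of $T$. So the leading term can cancel only if $n=2k$, and only against the term with $l=0$. It follows that $n=2k$, that $R=q/\check q$ has a finite limit $\rho$ at $+\infty$ with $\rho^{k^2}=-1$, and that
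\begin{equation}\label{inf}
1+\prod_{i\leq k<j}R(T+y_i-y_j)=O\big(q(T)^{-2(k-1)}\big).
\end{equation}
The function $R$ is not constant. Otherwise $q$ would be odd and $\rho=-1$, so $k$ would be odd, and this is (d).

Let $A=\C$, and let the polynomial part of $q$ have degree $b\geq1$. Then $\rho=(-1)^b$, so $\rho=-1$. The function $R+1=(q+\check q)/\check q$ has the exact order of $T^{-d}$ for some $1\leq d\leq b$, and so has the left hand side of~\eqref{inf}. Hence $d\geq2(k-1)b$, which is impossible.

Let $A=\C^*$. As $\rho$ is finite and non-zero, the extreme exponents of $h$ are $\pm M/2$ for an integer $M$. Then $q\sim Ce^{\beta x}$ at $+\infty$, with $\beta=(M-1)/2>0$. The function $R-\rho=-(h+\rho\check h)/\check h$ has the exact order of $e^{-dx}$ for some $1\leq d\leq M$. By~\eqref{inf},
\begin{equation}\label{d}
M\geq d\geq(k-1)(M-1).
\end{equation}
So either $k=2$, or $k=3$ and $M=d=2$.

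\smallskip\noindent\emph{The case $k=3$.}
Here $d=2$ means that $h+\rho\check h$ is a non-zero multiple of $e^{-x}$. This forces $\rho\neq-1$ and $h=C(e^x-\tau e^{-x})$ with $\tau=1/\rho$. As $\tau^9=-1$, the order of $\tau$ is $6$ or $18$. Since $q(x+2\pi i)=-q(x)$, the shift $x_1\mapsto x_1+2\pi i$ changes the sign of $S$. So $c=0$.

Choose $t$ with $t^2=\tau$, and evaluate $S$ at the point
\[
(e^{x_1},\ldots,e^{x_6})=(-1,1,t,t^2,t^3,t^4).
\]
These numbers are distinct, so no factor has a pole. The factor $q(x_i-x_j)$ vanishes exactly when $e^{2x_i}=\tau e^{2x_j}$, that is, for $(i,j)=(3,1),(3,2),(4,3),(5,4),(6,5)$. Hence $I=\{1,2,3\}$ gives the only non-zero term. So $c\neq0$, a contradiction.

\smallskip\noindent\emph{The case $k=2$.}
Here $\rho^4=-1$. By~\eqref{d} we can write $R=\rho\big(1+\delta e^{-2\beta x}+o(e^{-2\beta x})\big)$ at $+\infty$, where $\delta$ may be zero. Put $g=q+\check q$, $Y=y_1+y_2-y_3-y_4$, $y=y_1-y_2$ and $y'=y_3-y_4$. Then
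\begin{equation}\label{second}
S=C^2e^{2\beta T+\beta Y}\Big(4\delta C^2\cosh\beta y\,\cosh\beta y'+\rho^{-1}g(y)g(y')+o(1)\Big).
\end{equation}
The first summand comes from $I=\{1,2\}$ and $I=\{3,4\}$, and the second from the other four terms. As $S$ is constant,
\begin{equation}\label{cosh}
g(x)=B\cosh\beta x,\qquad B^2=-4\delta\rho C^2 .
\end{equation}
Also $q-\rho\check q=O(e^{-\beta x})$ at $+\infty$. These two facts show that
\[
q_0=q-\frac{B}{2(1+\rho)}\big(\rho e^{\beta x}+e^{-\beta x}\big)
\]
is $O(e^{-\beta|x|})$ at both ends of the real line. But $q_0(x)\sinh(x/2)$ is a non-zero finite sum of exponentials with real exponents. Hence $\beta\leq1/2$, and $M=2$.

So $h=C(e^x+b+\zeta e^{-x})$, where $\zeta=-1/\rho$ and $\zeta^4=-1$. For such $h$ we have $g=2C(1-\zeta)\cosh(x/2)$ and $\delta=b(1-\zeta^{-1})$. Thus~\eqref{cosh} is equivalent to $b=\zeta^3-\zeta^2$. This is (e).

\subsection{The genus (e) is rigid.}
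Let $q$ be as in (e). Its poles are simple and $q(x+2\pi i)=-q(x)$. As in Subsection~\ref{suff}, the sum $S$ is entire and $2\pi i$-periodic in each variable. It is $O(e^{|\re x_1|})$ as a function of $x_1$, and it depends only on the differences $x_i-x_j$. So it is a symmetric Laurent polynomial of degree zero in $z_i=e^{x_i}$, with all exponents in $\{-1,0,1\}$. That is,
\[
S=\alpha\sum\frac{z_1z_2}{z_3z_4}+\alpha'\sum\frac{z_1}{z_3}+\alpha'',
\]
where the sums run over $S_4$-orbits. The expansion~\eqref{second} holds with $\beta=1/2$, and by~\eqref{cosh} it gives $S=o(e^T)$. Hence $\alpha=\alpha'=0$. This completes the proof of Theorem~\ref{A}. \qed

\section{Rigid genera of homogeneous $SU$-manifolds}
In this section we prove Theorem~\ref{B}. The implication $1\Rightarrow2$ is the theorem of~\cite{KR,BT}, and $2\Rightarrow3$ is trivial. Assume 3.

By~\cite[Theorem 9.7.13]{BP}, a genus rigid on $S^6$ is a Krichever genus or has $f=e^{\alpha x}f_0(x)$ with $f_0$ odd. On an $SU$-manifold the factor $e^{\alpha x}$ cancels from~\eqref{rig}. So we may assume that $f$ is odd, and we must prove that $f=\sn x$ for some $\delta,\varepsilon$. For odd $f$, equation~\eqref{rig} takes the form
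\begin{equation}\label{alt}
\Alt\prod_{\beta\in\Sigma_H^+}f(\beta)=c'\prod_{\alpha\in\Sigma_G^+}f(\alpha),\qquad c'=\pm|W_H|\,c .
\end{equation}
Here $\Sigma^+$ denotes the positive roots, and $\Alt$ is the alternating sum over $W_G$.

\subsection{The manifold $U(6)/U(2)^3$.}
\begin{lem}\label{pf}
Let $f$ be odd and rigid on $M_1$. Then $f=\sn x$, or the minimal linear differential operator with constant coefficients that annihilates $f$ has the form $(\partial^2-\lambda^2)(\partial^2-\nu^2)$. In the second case $c'=0$ in~\eqref{alt} for every space on which the genus is rigid.
\end{lem}
\begin{proof}
Put $f_{ij}=f(x_i-x_j)$. Equation~\eqref{alt} for $M_1$ is
\[
\Pf(f_{ij})_{1\leq i,j\leq6}=c_1\prod_{i<j}f_{ij}.
\]
By Lemma~\ref{indep} this forces $f\in\KK$. So $f$ is a rational function on a group $A$, as in Proposition~\ref{group}.

Suppose that $f$ has a pole $a\in A$. Put $x_1=t+a+\e$ and $x_2=t$, and take the leading coefficient. With $h(t)=f(t+a)f(t)$ we get
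\[
\Pf(f_{ij})_{3\leq i,j\leq6}=c_1\prod_{3\leq i<j}f_{ij}\ \prod_{j=3}^6h(t-x_j).
\]
The left hand side does not depend on $t$, so $c_1=0$ or $h$ is constant. In both cases we obtain equation~\eqref{alt} for $G_{4,2}$. By Theorem~\ref{A} the odd solutions for $G_{4,2}$ are, up to rescaling, $q=\coth x$, $1/x$, $1/\sinh x$, and the functions (b) with $\chi^2=1$. All of them have $f=\sn x$.

Suppose that $f$ has no pole, so that it is regular on $A$. The translates of a regular function on an algebraic group span a finite-dimensional space. So $f$ is a non-constant exponential polynomial, and $|f|\to\infty$ along some ray and the opposite ray. Then all terms of~\eqref{rig} tend to zero along a suitable line. So $c=0$ on every space on which the genus is rigid.

In particular $c_1=0$. The skew-symmetric kernel $f(x-y)$ then has rank $2$ or $4$, and this rank is the order of the minimal operator. The operator is even because $f$ is odd. Order $2$ gives $f=x$ or a rescaling of $\sinh x$, which are of the form $\sn x$.
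\end{proof}

It remains to exclude the second case of Lemma~\ref{pf}. For this we show that the left hand side of~\eqref{alt} is non-zero for $M_2$ or for $M_3$.

\subsection{The manifold $SO(11)/U(4)\times SO(3)$.}
\begin{lem}
In the second case of Lemma~\ref{pf}, if $(\lambda,\nu)\neq(0,0)$, the genus is not rigid on $M_2$.
\end{lem}
\begin{proof}
After rescaling and renaming we may assume that $\re\nu>0$, and that $0<\re\lambda<\re\nu$, or $\lambda=0$, or $\lambda=\nu$. Write
\[
\Theta=f(x_5)\prod_{1\leq i<j\leq4}f(x_i-x_j)=\sum_\eta p_\eta(x)e^{\langle\eta,x\rangle}
\]
with polynomials $p_\eta$. We must show that $\Alt\Theta\neq0$, where $W_G$ is the group of signed permutations. The function $\Theta$ is skew-invariant under the subgroup $W'$ generated by $S_4$, by the sign change of $x_5$ and by $-1$. Each exponent satisfies
\begin{equation}\label{cond}
\eta_1+\eta_2+\eta_3+\eta_4=0,\qquad \eta_5\in\{\pm\lambda,\pm\nu\}.
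\end{equation}

Take $\xi=(3\nu,\ \nu,\ \lambda-2\nu,\ -\lambda-2\nu,\ \lambda)$. A signed permutation of $\xi$ which satisfies~\eqref{cond} lies in $W'\xi$. Indeed, compare real parts. If the last entry is $\pm\lambda$, the entries with the same sign as $3\nu$ must add up to $4\nu$, so they are $3\nu$ and $\nu$. If the last entry is $\pm\nu$ and $\lambda\neq\nu$, they must add up to $3\nu+(\nu+\lambda)/2$. This is impossible, as $\re\lambda<\re(\nu+\lambda)/2<\re(2\nu-\lambda)$.

Hence the coefficient of $e^{\langle\xi,x\rangle}$ in $\Alt\Theta$ is a positive multiple of the alternating sum of $p_\xi$ over the stabilizer $W_\xi$. The equalities $\xi_1=3\nu$ and $\xi_2=\nu$ force the exponent $\nu$ in all five factors $f(x_1-x_j)$ and $f(x_2-x_j)$. The exponent $\lambda$ is then forced in $f(x_3-x_4)$ and $f(x_5)$. There are three cases.
\begin{itemize}
\item If $\lambda\neq0,\nu$, then $p_\xi$ is a non-zero constant and $W_\xi$ is trivial.
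\item If $\lambda=0$, then $p_\xi$ is a non-zero multiple of $(x_3-x_4)x_5$. The group $W_\xi$ is generated by the reflections in these two roots, so $p_\xi$ is skew-invariant.
\item If $\lambda=\nu$, the top degree part of $p_\xi$ is a non-zero multiple of $x_5\prod_{i<j\leq4}(x_i-x_j)$. The group $W_\xi=S_2\times S_3$ permutes $(u_1,u_2)=(x_1,-x_4)$ and $(v_1,v_2,v_3)=(x_2,-x_3,x_5)$. The part of the product of degree $4$ in $u_1,u_2$ is $u_1u_2(u_1^2-u_2^2)(v_1^2-v_2^2)v_3$, and its alternating sum is non-zero.
\end{itemize}
In each case $\Alt\Theta\neq0$.
\end{proof}

\subsection{The manifold $E_6/Spin(8)\cdot T^2$.}
The only case left is $\lambda=\nu=0$.

\begin{lem}
The genus with $f=x+Bx^3$, $B\neq0$, is not rigid on $M_3$.
\end{lem}
\begin{proof}
Let $\Delta_G$ and $\Delta_H$ be the products of the positive roots of $E_6$ and $D_4$. Their degrees are $36$ and $12$. The operator $\Alt$ kills polynomials of degree less than $36$, so the left hand side of~\eqref{alt} equals $B^{12}\Alt\Delta_H^3$.

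Let $x_1,\ldots,x_4$ be the standard coordinates for $D_4$. Put $y_i=2\cosh x_i$ and
\[
\DD=\prod_{i<j}(y_i-y_j)=\prod_{\beta\in\Sigma_H^+}2\sinh(\beta/2),\qquad \DD^3=\sum_\xi c_\xi e^{\langle\xi,x\rangle}.
\]
The lowest term of $\DD^3$ is $\Delta_H^3$. The part of degree $36$ of $\Alt e^{\langle\xi,x\rangle}$ is a fixed non-zero multiple of $\Delta_G(\xi)\Delta_G(x)$. So we must show that $\sum_\xi c_\xi\Delta_G(\xi)\neq0$.

The $48$ complementary roots restrict to the span of $D_4$ as the short roots of $F_4$, each taken twice. So on this span $\Delta_G=\pm\Delta_H\Delta_s^2$, where $\Delta_s$ is the product of the twelve forms $x_i$ and $(x_1\pm x_2\pm x_3\pm x_4)/2$. Each element of $W(F_4)$ multiplies $\DD$ and $\Delta_H$ by the same sign. Hence $c_\xi\Delta_G(\xi)$ is $W(F_4)$-invariant, and it is enough to sum over the open chamber
\[
\xi_1>\xi_2>\xi_3>\xi_4>0,\qquad \xi_1>\xi_2+\xi_3+\xi_4,
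\]
on which $\Delta_H\Delta_s^2>0$. The exponents of $\DD^3$ are integer vectors with even sum and with $\xi_1\leq9$. Only $(9,4,2,1)$ and $(8,3,2,1)$ can occur in the chamber. We show that both have positive coefficients.

Let $\DD_3=(y_2-y_3)(y_2-y_4)(y_3-y_4)$, and let $b_{\eta}$ be the coefficient of $e^{\eta_2x_2+\eta_3x_3+\eta_4x_4}$ in $\DD_3^3$. It is skew-symmetric in $\eta$. From $\DD^3=\big(y_1^9-3(y_2+y_3+y_4)y_1^8+\ldots\big)\DD_3^3$ we get
\[
c_{(9,4,2,1)}=b_{421},\qquad c_{(8,3,2,1)}=-3(b_{421}+b_{320}).
\]
Write $a_{ijl}$ for the alternating sum of $y_2^iy_3^jy_4^l$ over $S_3$. Then
\[
\DD_3^3=a_{630}-3a_{621}-3a_{540}+6a_{531}-15a_{432}.
\]
By the binomial formula, the coefficients of these five alternants are $0,6,0,0,-3$ at $\eta=(4,2,1)$, and $-15,0,20,0,-2$ at $\eta=(3,2,0)$. So $b_{421}=27$ and $b_{320}=-45$. Therefore $c_{(9,4,2,1)}=27$ and $c_{(8,3,2,1)}=54$.
\end{proof}

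This completes the proof of Theorem~\ref{B}. \qed

\begin{rem}
The manifold $M_3$ cannot be omitted from condition 3. The genus with $f=x+Bx^3$ is rigid on $S^6$ because $f$ is odd. For $M_1$ and $M_2$ the products under $\Alt$ in~\eqref{alt} have degrees $9$ and $21$, while the groups have $15$ and $25$ positive roots. So the equivariant genus vanishes on these two manifolds as well.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BEN}
V.~M.~Buchstaber and E.~Yu.~Netay, {\em Classification of $\C P^2$-multiplicative Hirzebruch genera}, arXiv:1501.06220.

\bibitem{BIN}
V.~M.~Buchstaber and I.~V.~Netay, {\em Hirzebruch functional equation and elliptic functions of level $d$}, Funktsional. Anal. i Prilozhen. {\bf 49} (2015), no.~4, 1--17.

\bibitem{BP}
V.~M.~Buchstaber and T.~E.~Panov, {\sl Toric topology}, Mathematical Surveys and Monographs 204, American Mathematical Society, 2015.

\bibitem{BPR}
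V.~M.~Buchstaber, T.~E.~Panov and N.~Ray, {\em Toric genera}, Int. Math. Res. Not. (2010), no.~16, 3207--3262.

\bibitem{BT}
V.~M.~Buchstaber and S.~Terzi\'c, {\em Toric genera of homogeneous spaces and their fibrations}, arXiv:1102.4165.

\bibitem{BU}
E.~Yu.~Bunkova, {\em Hirzebruch functional equation: classification of solutions}, Trudy Mat. Inst. Steklova {\bf 302} (2018), 41--56; arXiv:1803.01398.

\bibitem{CH}
G.~S.~Chernykh, {\em On rigidity of complex Hirzebruch genera on $SU$-manifolds}, arXiv:2402.10049.

\bibitem{HLN}
F.~Hirzebruch, {\em Elliptic genera of level $N$ for complex manifolds}, in Differential geometrical methods in theoretical physics, Kluwer, 1988.

\bibitem{HBJ}
F.~Hirzebruch, T.~Berger and R.~Jung, {\sl Manifolds and modular forms}, Vieweg, 1992.

\bibitem{KO}
E.~R.~Kolchin, {\sl Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem{KR}
I.~M.~Krichever, {\em Generalized elliptic genera and Baker--Akhiezer functions}, Math. Notes {\bf 47} (1990), 132--142.

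\bibitem{MU}
O.~R.~Musin, {\em On rigid Hirzebruch genera}, arXiv:0809.3063.

\bibitem{NE}
I.~V.~Netay, {\em Hirzebruch functional equations and Krichever complex genera}, Math. Notes {\bf 103} (2018), 232--242.

\bibitem{PA}
P.~Painlev\'e, {\em Sur les fonctions qui admettent un th\'eor\`eme d'addition}, Acta Math. {\bf 27} (1903), 1--54.

\bibitem{RO}
M.~Rosenlicht, {\em Toroidal algebraic groups}, Proc. Amer. Math. Soc. {\bf 12} (1961), 984--988.

\bibitem{WE}
A.~Weil, {\em On algebraic groups of transformations}, Amer. J. Math. {\bf 77} (1955), 355--391.

\end{thebibliography}

\end{document}
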